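\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newcommand{\E}[1]{\operatorname{E}\bigl[#1\bigr]}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ratex}{\mathsf{R_X}}
\newcommand{\ratey}{\mathsf{R_Y}}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\set}[1]{\mathcal{#1}}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Distributed Task Encoding by Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate region of distributed task encoding, found by Bracher, Lapidoth, and Pfister, is derived by a short and self-contained argument.
Each encoder sorts its sequences and sends a rounded multiple of the logarithm of the rank, which removes the need for the partition result behind the original proof.
\end{abstract}

\section{Introduction}

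We revisit the two-encoder version \cite{BLP} of Bunte and Lapidoth's task-encoding problem \cite{BL}.
Let $\{(X_i,Y_i)\}_{i=1}^{\infty}$ be an arbitrary random process with values in a finite set $\set{X}\times\set{Y}$.
Two encoders
\begin{IEEEeqnarray}{rCl}
f_n\colon \set{X}^n &\to& \{1,\ldots,\lfloor 2^{n\ratex}\rfloor\}, \\
g_n\colon \set{Y}^n &\to& \{1,\ldots,\lfloor 2^{n\ratey}\rfloor\}
\end{IEEEeqnarray}
label $X^n$ and $Y^n$ separately, and the decoder must list every pair in $\set{X}^n\times\set{Y}^n$ that is consistent with both labels.
If $L_X(x^n)$ counts the sequences that $f_n$ maps to $f_n(x^n)$, and $L_Y(y^n)$ those that $g_n$ maps to $g_n(y^n)$, then the list has size
\begin{IEEEeqnarray}{C}
L(x^n,y^n) = L_X(x^n)\,L_Y(y^n). \label{eq_product}
\end{IEEEeqnarray}
Fix $\rho>0$ and put $\rt\triangleq 1/(1+\rho)$.
We say that $(\ratex,\ratey)$ is achievable if the encoders can be chosen so that
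\begin{IEEEeqnarray}{C}
\lim_{n\to\infty}\E{L(X^n,Y^n)^\rho}=1. \label{eq_goal}
\end{IEEEeqnarray}

Bracher, Lapidoth, and Pfister \cite[Theorem~1]{BLP} showed that, up to the boundary, the achievable pairs are those for which $\ratex$, $\ratey$, and $\ratex+\ratey$ are at least the upper limits of $a_n/n$, $b_n/n$, and $c_n/n$, respectively, where
\begin{IEEEeqnarray}{rCl}
a_n &\triangleq& H_{\rt}(X^n), \label{eq_an} \\
b_n &\triangleq& H_{\rt}(Y^n), \\
c_n &\triangleq& H_{\rt}(X^n,Y^n)+K_{\rt}(X^n;Y^n). \IEEEeqnarraynumspace \label{eq_cn}
\end{IEEEeqnarray}
Here $H_{\rt}$ is the R\'enyi entropy and $K_{\rt}$ is the dependence measure of Lapidoth and Pfister \cite{LP}.
We give a simpler proof of this result, including its single-letter form for IID sources; it is stated below as Theorem~\ref{thm_region}.

The proof in \cite{BLP} is the only earlier one that we know of.
Its encoders come from an existence result for partitions with prescribed list sizes \cite[Proposition~III.2]{BL}, and their analysis moves back and forth between the relative $\alpha$-entropy and the R\'enyi divergence.
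Our encoders sort the sequences and give the $i$-th one the label
\begin{IEEEeqnarray}{C}
1+\lfloor k\log i\rfloor, \label{eq_label}
\end{IEEEeqnarray}
where $k\ge 1$ controls the rate.
The list sizes can be read off from this formula.
Moreover, we keep $c_n$ in one piece and write each of $a_n$, $b_n$, and $c_n$ as a minimum over PMFs.
No divergence appears after that, and the only result we use without proof is H\"older's inequality.

The closest precedent for (\ref{eq_label}) is due to Bracher, Hof, and Lapidoth \cite[Theorem~8]{BHL}.
In the single-source setting, they turn a guessing order into a task encoder whose label has two parts, a remainder and an order of magnitude.
The idea of building a task encoder from ranks is thus theirs, and (\ref{eq_label}) is a one-step way of carrying it out.
From \cite{BLP} we keep the idea of averaging two auxiliary PMFs at each encoder.

The paper proceeds as follows.
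Section~\ref{sec_measures} expresses the information measures as minima.
Section~\ref{sec_lists} bounds the list size of a single encoder from below and from above.
Section~\ref{sec_region} combines these facts to prove the theorem, and Section~\ref{sec_comparison} compares the argument with the original one.

\section{R\'enyi's Measures as Minima}
\label{sec_measures}

Logarithms are binary.
We set $1/0=\infty$, and outcomes of probability zero are omitted from expectations.

For $\alpha\in(0,1)$ and $X$ of PMF $P$ on a finite set, the R\'enyi entropy \cite{Renyi} and Sundaresan's relative $\alpha$-entropy \cite{Sundaresan} with respect to a PMF $Q$ are
\begin{IEEEeqnarray}{rCl}
H_\alpha(X) &\triangleq& \frac{1}{1-\alpha}\log\sum_x P(x)^\alpha, \label{eq_def_h} \\
\Delta_\alpha(P\|Q) &\triangleq& \frac{\alpha}{1-\alpha}\log\E{Q(X)^{\alpha-1}} \nonumber \\*
&& +\>\log\sum_x Q(x)^\alpha - H_\alpha(X). \IEEEeqnarraynumspace \label{eq_def_delta}
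\end{IEEEeqnarray}
The dependence measure of \cite{LP} is
\begin{IEEEeqnarray}{C}
K_\alpha(X;Y)\triangleq\min_{Q_X,\,Q_Y}\Delta_\alpha(P_{XY}\|Q_XQ_Y), \IEEEeqnarraynumspace \label{eq_def_k}
\end{IEEEeqnarray}
with $Q_X$ and $Q_Y$ ranging over all PMFs on the two alphabets.
(The minimum exists by compactness and lower semicontinuity.)

The first identity below is well known; see \cite{Arikan} and \cite[Proposition~1]{Kumar}.
The second merely rewrites (\ref{eq_def_k}).

\begin{lemma}
\label{lma_minima}
If $X$ and $Y$ take values in finite sets, then
\begin{IEEEeqnarray}{rCl}
\min_{U}\E{U(X)^{-\rho}} &=& 2^{\rho H_{\rt}(X)}, \label{eq_min_one} \\
\min_{U,V}\E{(U(X)V(Y))^{-\rho}} &=& 2^{\rho[H_{\rt}(X,Y)+K_{\rt}(X;Y)]}, \IEEEeqnarraynumspace \label{eq_min_two}
\end{IEEEeqnarray}
where $U$ and $V$ range over the PMFs on these sets.
\end{lemma}

\begin{proof}
Note that $1-\rt=\rho\rt$.
Let $P$ be the PMF of $X$, and write $\hat{Q}(x)\triangleq Q(x)^{\rt}/\sum_{x'}Q(x')^{\rt}$ for any PMF $Q$.
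In (\ref{eq_min_one}) we may assume that $U$ is positive on the support of $P$.
Summing over that support and using H\"older's inequality gives
\begin{IEEEeqnarray}{rCl}
\sum_x P(x)^{\rt} &=& \sum_x \bigl(P(x)U(x)^{-\rho}\bigr)^{\rt}\,U(x)^{1-\rt} \IEEEeqnarraynumspace \\
&\le& \E{U(X)^{-\rho}}^{\rt},
\end{IEEEeqnarray}
with equality for $U=\hat{P}$.
The left-hand side is $2^{\rho\rt H_{\rt}(X)}$, so (\ref{eq_min_one}) holds.

For $\alpha=\rt$, the definition (\ref{eq_def_delta}) reads
\begin{IEEEeqnarray}{C}
H_{\rt}(X)+\Delta_{\rt}(P\|Q)=\frac{1}{\rho}\log\E{\hat{Q}(X)^{-\rho}}. \IEEEeqnarraynumspace
\end{IEEEeqnarray}
Apply this to the pair $(X,Y)$ with $Q=Q_XQ_Y$, for which $\hat{Q}=\hat{Q}_X\hat{Q}_Y$.
Since $Q\mapsto\hat{Q}$ is a bijection of the PMFs on any finite set, minimizing over $Q_X$ and $Q_Y$ yields (\ref{eq_min_two}).
\end{proof}

\section{Bounds on the List Size}
\label{sec_lists}

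For an encoder $f$ on a finite set $\set{A}$, let $L_f(x)$ be the number of $x'\in\set{A}$ with $f(x')=f(x)$.
The next lemma says that list sizes behave like scaled reciprocals of PMFs.
Its first part is the counting argument of \cite[Proposition~III.1]{BL}.

\begin{lemma}
\label{lma_lists}
Let $\set{A}$ be a nonempty finite set.
\begin{enumerate}
\item If $f$ uses at most $\M$ labels, then there is a PMF $U$ on $\set{A}$ such that, for all $x\in\set{A}$,
\begin{IEEEeqnarray}{C}
L_f(x)\ge\frac{1}{\M\,U(x)}. \label{eq_list_lower}
\end{IEEEeqnarray}
\item If $U$ is a PMF on $\set{A}$ and $k\ge 1$ is real, then there is an encoder $f$ whose labels are integers between $1$ and $1+k\log|\set{A}|$ such that, for all $x\in\set{A}$,
\begin{IEEEeqnarray}{C}
L_f(x)\le\max\biggl\{1,\frac{2}{k\,U(x)}\biggr\}. \label{eq_list_upper}
\end{IEEEeqnarray}
\end{enumerate}
\end{lemma}

\begin{proof}
Each label in use contributes exactly one to the sum $\sum_x 1/L_f(x)$, which is therefore at most $\M$.
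Normalizing $1/L_f$ to a PMF proves Part~1.

For Part~2, enumerate $\set{A}$ as $x_1,x_2,\ldots$ in nonincreasing order of $U$, so that $i\,U(x_i)\le 1$, and set
\begin{IEEEeqnarray}{C}
f(x_i)\triangleq 1+\lfloor k\log i\rfloor.
\end{IEEEeqnarray}
Suppose that $L_f(x_i)>1$, and let $s<t$ be the first and last indices that carry the label of $x_i$.
Then $k\log(t/s)<1$, so
\begin{IEEEeqnarray}{C}
t<2^{1/k}s\le s+s/k, \label{eq_gap}
\end{IEEEeqnarray}
because $2^\xi\le 1+\xi$ on $[0,1]$ by convexity.
Hence
\begin{IEEEeqnarray}{C}
L_f(x_i)=t-s+1\le 2(t-s)<\frac{2i}{k}\le\frac{2}{k\,U(x_i)}, \IEEEeqnarraynumspace
\end{IEEEeqnarray}
where the strict inequality uses (\ref{eq_gap}) and $s\le i$.
\end{proof}

\begin{remark}
For $k=2$ and $|\set{A}|=15$, the lists consist of the ranks $\{1\}$, $\{2\}$, $\{3\}$, $\{4,5\}$, $\{6,7\}$, $\{8,\ldots,11\}$, and $\{12,\ldots,15\}$.
The PMF $U$ only determines the order, and the bound $i\le 1/U(x_i)$ on the rank is the one familiar from guessing \cite[Proposition~4]{Arikan}.
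\end{remark}

\section{The Rate Region}
\label{sec_region}

\begin{theorem}[{\cite[Theorem~1]{BLP}}]
\label{thm_region}
With $a_n$, $b_n$, and $c_n$ as in (\ref{eq_an})--(\ref{eq_cn}), let $\set{R}$ be the set of rate pairs satisfying
\begin{IEEEeqnarray}{rCl}
\ratex &\ge& \limsup_{n\to\infty} a_n/n, \label{eq_region_a} \\
\ratey &\ge& \limsup_{n\to\infty} b_n/n, \\
\ratex+\ratey &\ge& \limsup_{n\to\infty} c_n/n. \label{eq_region_c}
\end{IEEEeqnarray}
Every achievable pair lies in $\set{R}$, and every interior point of $\set{R}$ is achievable.
For a source that emits IID copies of $(X,Y)$, the conditions defining $\set{R}$ become
\begin{IEEEeqnarray}{rCl}
\ratex &\ge& H_{\rt}(X), \label{eq_iid_a} \\
\ratey &\ge& H_{\rt}(Y), \\
\ratex+\ratey &\ge& H_{\rt}(X,Y)+K_{\rt}(X;Y). \IEEEeqnarraynumspace \label{eq_iid_c}
\end{IEEEeqnarray}
\end{theorem}

\begin{proof}
Inside expectations, $L$ stands for $L(X^n,Y^n)$, and PMFs $U$ on $\set{X}^n$ and $V$ on $\set{Y}^n$ are evaluated at $X^n$ and $Y^n$.
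By Lemma~\ref{lma_minima}, the minima of $\E{U^{-\rho}}$, $\E{V^{-\rho}}$, and $\E{(UV)^{-\rho}}$ are $2^{\rho a_n}$, $2^{\rho b_n}$, and $2^{\rho c_n}$.

\emph{Converse.}
Given $f_n$ and $g_n$, Part~1 of Lemma~\ref{lma_lists} provides PMFs $U$ and $V$ with $L_X\ge 2^{-n\ratex}/U$ and $L_Y\ge 2^{-n\ratey}/V$.
By (\ref{eq_product}), $L$ is at least each of $L_X$, $L_Y$, and $L_XL_Y$, so
\begin{IEEEeqnarray}{rl}
\frac{1}{\rho}\log\E{L^\rho}\ge\max\{&a_n-n\ratex,\; b_n-n\ratey, \nonumber \\*
&c_n-n(\ratex+\ratey)\}. \IEEEeqnarraynumspace
\end{IEEEeqnarray}
Under (\ref{eq_goal}), the left-hand side is bounded.
Dividing by $n$ and letting $n$ tend to infinity gives (\ref{eq_region_a})--(\ref{eq_region_c}).

\emph{Direct part.}
Let $(\ratex,\ratey)$ be an interior point of $\set{R}$.
Pick $\epsilon>0$ so small that $r_X\triangleq\ratex-\epsilon$ and $r_Y\triangleq\ratey-\epsilon$ satisfy (\ref{eq_region_a})--(\ref{eq_region_c}) strictly.
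Both are then positive, since $a_n,b_n\ge 0$.
For each $n$, let $U_1$, $V_1$, and the pair $(U_2,V_2)$ attain the three minima above.
Obtain $f_n$ and $g_n$ from Part~2 of Lemma~\ref{lma_lists}, applied to
\begin{IEEEeqnarray}{rCl"rCl}
U &=& \tfrac{1}{2}(U_1+U_2), & k &=& 4\cdot 2^{nr_X}, \\
V &=& \tfrac{1}{2}(V_1+V_2), & k &=& 4\cdot 2^{nr_Y},
\end{IEEEeqnarray}
respectively.
The labels of $f_n$ are at most $1+4n2^{nr_X}\log|\set{X}|$, which is below $2^{n\ratex}$ for large $n$, and likewise for $g_n$.
(The finitely many other $n$ do not affect (\ref{eq_goal}); use constant encoders for them.)
Now
\begin{IEEEeqnarray}{rCl}
\E{L^\rho}
&\le& \E{\bigl(1+(2^{nr_X}2U)^{-\rho}\bigr)\bigl(1+(2^{nr_Y}2V)^{-\rho}\bigr)} \IEEEeqnarraynumspace \label{eq_direct_a} \\
&\le& 1+2^{-\rho nr_X}\E{U_1^{-\rho}}+2^{-\rho nr_Y}\E{V_1^{-\rho}} \nonumber \\*
&& +\>2^{-\rho n(r_X+r_Y)}\E{(U_2V_2)^{-\rho}} \label{eq_direct_b} \\
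&=& 1+2^{\rho(a_n-nr_X)}+2^{\rho(b_n-nr_Y)} \nonumber \\*
&& +\>2^{\rho(c_n-n(r_X+r_Y))}, \label{eq_direct_c}
\end{IEEEeqnarray}
where (\ref{eq_direct_a}) combines (\ref{eq_product}), (\ref{eq_list_upper}), and $\max\{1,\xi\}^\rho\le 1+\xi^\rho$;
(\ref{eq_direct_b}) comes from multiplying out and using $2U\ge U_j$ and $2V\ge V_j$, with $j=1$ in the two single terms and $j=2$ in the cross term; and
(\ref{eq_direct_c}) is the choice of the minimizers.
All three exponents tend to $-\infty$.
Since $L\ge 1$, this proves (\ref{eq_goal}).

\emph{IID sources.}
The sum in (\ref{eq_def_h}) factorizes, so $a_n=na_1$ and $b_n=nb_1$.
It remains to show that $c_{n+1}=c_n+c_1$.
Products of minimizers for $n$ letters and for one letter give $c_{n+1}\le c_n+c_1$.
For the reverse inequality, take any PMFs $U$ on $\set{X}^{n+1}$ and $V$ on $\set{Y}^{n+1}$, and factor them into marginals and conditionals:
\begin{IEEEeqnarray}{rCl}
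U(x^{n+1}) &=& U(x^n)\,U(x_{n+1}|x^n), \\
V(y^{n+1}) &=& V(y^n)\,V(y_{n+1}|y^n),
\end{IEEEeqnarray}
choosing the conditional PMF arbitrarily where the marginal vanishes.
Given $(X^n,Y^n)=(x^n,y^n)$, the next pair is distributed like $(X,Y)$, and $U(\cdot|x^n)$ and $V(\cdot|y^n)$ are fixed PMFs.
Applying (\ref{eq_min_two}) first to that pair and then to $(X^n,Y^n)$, we get
\begin{IEEEeqnarray}{rCl}
\IEEEeqnarraymulticol{3}{l}{\E{(U(X^{n+1})V(Y^{n+1}))^{-\rho}}} \nonumber \\* \quad
&\ge& 2^{\rho c_1}\E{(U(X^n)V(Y^n))^{-\rho}} \IEEEeqnarraynumspace \\
&\ge& 2^{\rho(c_1+c_n)}.
\end{IEEEeqnarray}
Thus $c_n=nc_1$, and (\ref{eq_iid_a})--(\ref{eq_iid_c}) follow.
\end{proof}

\section{On the Original Proof}
\label{sec_comparison}

The main saving is in the direct part.
The proof in \cite{BLP} first prescribes integer list sizes, then checks the hypothesis of \cite[Proposition~III.2]{BL}, and then relies on the construction in the appendix of \cite{BL} for a partition that meets them.
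Here the partition is the formula (\ref{eq_label}), and the inequality (\ref{eq_gap}) is all that is needed to analyze it.
Zeros of the auxiliary PMFs, which \cite{BLP} sets aside, need no separate treatment, because such sequences simply come last in the order.

The second saving comes from working with the minima of Lemma~\ref{lma_minima} throughout.
The averaging of two PMFs and the expansion into four terms are both taken from \cite{BLP}, but the transformations of PMFs and the R\'enyi-divergence estimates that surround them there shrink to $2U\ge U_j$ and $2V\ge V_j$.
Similarly, our converse arrives at the same three bounds as \cite{BLP} without the exact formula for the moment in \cite[Lemma~1]{BLP}.
The additivity of $K_{\rt}$, which \cite{BLP} quotes, is due to Lapidoth and Pfister \cite{LP}.
We included the chain-rule argument for it to keep the proof complete, and we claim no novelty for that step.

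The simplification has a price at finite blocklength.
In Lemma~\ref{lma_lists} the term $\log|\set{A}|$ multiplies the number of labels, whereas in \cite[Proposition~III.2]{BL} it is only added to it.
For $\set{A}=\set{X}^n$ this is a factor of order $n$, which has no effect on the rates.

\end{document}
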